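\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm,height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ran}{ran}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{mainquestion}{Main Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Large-scale geometry determines\\ the distance to localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

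\begin{abstract}
We compute the norm distance from a local Hamiltonian to the set of Hamiltonians with a complete, uniformly localized eigenbasis. It equals the infimum of the energy resolutions at which a single coarse index vanishes. No spectral gap, homogeneity or symmetry is assumed, and the sample may be any bounded geometry space with property A. For a periodic lattice model, the distance is half the width of the widest topological gap. In general, the index detects obstructions which are seen neither by band projections nor at any one energy.
\end{abstract}

\section{Introduction}

An isolated band of a topological insulator need not have a basis of localized wavefunctions. Ludewig and Thiang \cite{LT} traced this to the large-scale geometry of the sample $X$. Under mild conditions on $X$, a band with a uniformly localized Wannier basis has trivial class in the $K_0$-group of the Roe algebra $C^*(X)$. Their hypotheses were relaxed in \cite{KM,RP}, and parallel results for the Chern marker are in \cite{MMP,LS}. A converse was recently obtained by Bols \cite{Bols}: on $\Z^2$, an exponentially local projection with zero Chern number has an exponentially localized Wannier basis.

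Anderson localization asks for more, namely that the localized basis consist of \emph{eigenfunctions}. How coarse geometry bears on this is left open in the closing discussion of \cite{LT}. The band invariants cannot settle it, for three reasons.
\begin{enumerate}
\item[(1)] They depend on the spectral subspace only, and not on the Hamiltonian acting in it.
\item[(2)] A gapless Hamiltonian has no smaller bands to which they could be applied. There is a \emph{delocalized coarse index} \cite{KLT} for such systems, but it concerns one energy at a time.
\item[(3)] In an inhomogeneous sample, states of different energies occupy different regions, and each region has a large-scale geometry of its own.
\end{enumerate}
Systems that are localized at all energies have been studied in physics under the name of ultra-localized insulators \cite{LTNB}. We ask which Hamiltonians can be turned into one.

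\begin{mainquestion}
How large a local perturbation is needed to give a Hamiltonian $H$ a uniformly localized eigenbasis? When does an arbitrarily small one suffice?
\end{mainquestion}

Write $\Lambda(H)$ for the infimum of the norms of such perturbations. For $\varepsilon>0$, the states of $H$ with energy in $(t-\varepsilon,t+\varepsilon)$ generate an ideal in a uniform version of the Roe algebra. As $t$ varies, these ideals form a $C^*$-algebra $\JJ_\varepsilon(H)$. Sweeping the Fermi energy $t$ across the spectrum produces a class in $K_1(\JJ_\varepsilon(H))$. Its image modulo the classes of atomic orbitals is our index $\Ind_\varepsilon(H)$; see Definition~\ref{def:index}.

\begin{maintheorem}
Let $X$ have bounded geometry and property A. For every local Hamiltonian $H$ on $X$,
\[
\Lambda(H)=\inf\{\varepsilon>0\,:\,\Ind_\varepsilon(H)=0\}.
\]
In particular, $H$ is a norm limit of Hamiltonians with a uniformly localized eigenbasis if and only if $\Ind_\varepsilon(H)=0$ for all $\varepsilon>0$.
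\end{maintheorem}

This is Theorem~\ref{thm:main} below. Property A holds for spaces of polynomial growth \cite{Tu}, which is the setting of \cite{LT}, and also for trees and hyperbolic spaces. The special case $H=0$ decides the existence of Wannier bases on all these spaces. In Section~\ref{sec:examples} we evaluate the formula for periodic models. We also give a Hamiltonian with $\Lambda(H)>0$ whose band invariants and single-energy indices all vanish.

$K$-theory by itself only localizes $H$ after auxiliary orbitals have been added to the system. The work is to remove them again, at all energies together and with no loss in the size of the perturbation. The main tool is the theorem with which Marcus, Spielman and Srivastava solved the Kadison--Singer problem \cite{MSS}. That theorem has been applied to a different question on uniform Roe algebras in \cite{Zhang}. The use of $K_1$ to open spectral gaps goes back to Brown and Pedersen \cite{BP}, and a one-dimensional gap-opening result is the key step of \cite{Bols}.

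\section{Hamiltonians in Roe algebras}

Let $X$ be a countable metric space of \emph{bounded geometry}: for each $R$, balls of radius $R$ have uniformly bounded cardinality. A manifold $M$ is treated by choosing a net $X\subset M$ and decomposing $L^2(M)$ over the Voronoi cells.

An \emph{$X$-module} is a separable Hilbert space $\mathcal K=\bigoplus_{x\in X}\mathcal K_x$. An operator between $X$-modules has \emph{propagation} at most $R$ if its blocks $T_{xy}$ vanish for $d(x,y)>R$. We assume that $X$ has property A, and use only the following consequence \cite{Sako}.
\begin{quote}
(A) For each $R$ there is $S$ such that every bounded $T$ of propagation at most $R$ satisfies $\|T\xi\|\ge\frac12\|T\|$ for some unit vector $\xi$ whose support has diameter at most $S$.
\end{quote}

\begin{definition}
A bounded operator is \emph{banded} if it has finite propagation and its blocks have uniformly bounded rank. It is \emph{local} if it is a norm limit of banded operators. We write $\A$ for the $C^*$-algebra of local operators on $\HH=\ell^2(X,\ell^2(\mathbb N))$.
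\end{definition}

This is the uniform algebra of \cite{SW}, a subalgebra of $C^*(X)$. Ideals are always closed and two-sided. Every $X$-module embeds in $\HH$ with propagation zero, and operators of propagation zero are multipliers of $\A$. So it makes sense to say that a local operator between arbitrary modules belongs to an ideal $J\subset\A$.

An \emph{orbital set} is a set $Z$ with a map to $X$ whose fibres have uniformly bounded size. Distances between orbitals are measured in $X$. The identity $1_Z$ of the module $\ell^2(Z)$ is local, and we say that $Z$ \emph{lies in} $J$ if $1_Z\in J$. A set is \emph{$r$-separated} if distinct elements are more than $r$ apart. For any $r$, an orbital set is a finite disjoint union of $r$-separated sets.

\begin{definition}
A local projection $p$ is \emph{Wannier} if $p=vv^*$ for a local isometry $v$ defined on some $\ell^2(Z)$. A \emph{local Hamiltonian} on $p$ is a self-adjoint $H\in p\A p$; functions of $H$ are taken in $p\A p$. It is \emph{localized} if $H=vDv^*$ with $v$ as above and $D$ a bounded real function on $Z$. We let $\Lambda(H)\in[0,\infty]$ be the norm distance from $H$ to the localized Hamiltonians on $p$.
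\end{definition}

Examples are tight-binding models, and restrictions of magnetic Schr\"odinger operators to isolated bands when the geometry, field and potential are uniformly bounded.

\begin{remark}\label{rem:decay}
A uniformly localized basis in the sense of \cite{LT} defines a local isometry, by the proof of \cite[Prop.~3.4]{LT}. In the other direction, call $T$ \emph{exponentially local} if $e^{\mu\phi}Te^{-\mu\phi}\to T$ in norm as $\mu\to0$, uniformly over bounded $1$-Lipschitz functions $\phi$. Banded operators have this property, as do the usual band projections by the Combes--Thomas estimate. It is preserved by products and holomorphic functional calculus.

Suppose $p=vv^*$ is exponentially local, and let $v_0$ be banded and close to $v$. The L\"owdin orthogonalization $v_1=pv_0(v_0^*pv_0)^{-1/2}$ is an exponentially local isometry close to $v$, with $v_1v_1^*=p$. The eigenfunctions $w_z=v_1\delta_z$ of $v_1Dv_1^*$ therefore satisfy
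\[
\|e^{\mu d(\cdot,z)}w_z\|\le2\qquad\text{for all }z\in Z,
\]
for some $\mu>0$. So $\Lambda(H)$ is then also the distance to the Hamiltonians with a uniformly \emph{exponentially} localized eigenbasis.
\end{remark}

\begin{lemma}\label{lem:witness}
Let $b_1,\dots,b_m\in\A$ be positive.
\begin{enumerate}
\item[(a)] If $Z$ lies in the ideal they generate, there are $c,R_0>0$ such that each $z\in Z$ has a label $k(z)$ and a unit vector $\xi_z$, supported within $R_0$ of $z$, with $\|b_{k(z)}\xi_z\|\ge c$.
\item[(b)] Given such labels and vectors on an orbital set $Z$, and $\eta>0$, there is $r$ with the following property. For $r$-separated $Y\subset Z$, the operator
\[
s_0:\ell^2(Y)\to\HH,\qquad s_0\delta_z=b_{k(z)}\xi_z/\|b_{k(z)}\xi_z\|,
\]
is bounded below, and $s=s_0(s_0^*s_0)^{-1/2}$ is a local isometry with $\|s-s_0\|\le\eta$. In particular, $Z$ lies in the ideal generated by the $b_k$.
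\end{enumerate}
\end{lemma}

\begin{proof}
For (a), approximate $1_Z$ within $\frac12$ by a finite sum $\sum_iA_ib_{k_i}C_i$ with $A_i,C_i$ banded. Apply this to $\delta_z$, and take $\xi_z$ proportional to a suitable $C_i\delta_z$.

For (b), let $r>2R_0$. Then $s_0=\sum_kb_kc_k$ with $c_k$ banded and $\|c_k\|\le1/c$. Approximating each $b_kb_l$ by an operator of propagation less than $r-2R_0$ shows that the off-diagonal part of $s_0^*s_0$ tends to zero in norm as $r\to\infty$, uniformly in $Y$. The diagonal part is $1$. Finally, $1_Y=s^*s$ belongs to the ideal, and $Z$ is a finite union of such sets $Y$.
\end{proof}

For an open interval $I$, let $J_I(H)\subset\A$ be the ideal generated by all $f(H)$ with $f\in C_0(I)$. It records where the states with energy in $I$ are. Part (b) of the next lemma is a version of a theorem of Chen and Wang \cite{CW}.

\begin{lemma}\label{lem:ideals}
Let $J\subset\A$ be an ideal.
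\begin{enumerate}
\item[(a)] An orbital set within bounded distance of one lying in $J$ also lies in $J$.
\item[(b)] $J$ has an approximate unit consisting of projections $1_Z$, with $\ell^2(Z)\subset\HH$ a submodule.
\item[(c)] If $H,H'$ are Hamiltonians on $p$ and $a+\|H-H'\|<\varepsilon$, then $J_{(t-a,t+a)}(H')\subset J_{(t-\varepsilon,t+\varepsilon)}(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first set is a finite union of pieces, each of which injects into the second with bounded displacement.

(b) By (a), these projections form a directed set. Let $0\le b\in J$, and let $b_0$ be banded with $\|b-b_0\|\le\eta$. For $c>0$, let $Y$ be the set of $x\in X$ such that $b|_{\HH_x}$ has norm greater than $c$. It lies in $J$ by Lemma~\ref{lem:witness}(b). Let $e$ project onto $\bigoplus_{x\in Y}(\ker b_0|_{\HH_x})^\perp$. Then $e=1_Z$ with $Z$ lying in $J$, by (a). Applying (A) to $b_0(1-e)$ gives $\|b_0(1-e)\|\le2(\eta+c\sqrt n)$, where $n$ depends only on the propagation of $b_0$. For small $c$ we get $\|b(1-e)\|\le4\eta$.

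(c) Let $\rho=a+\|H-H'\|<\rho'<\varepsilon$. Choose $\psi\in C_0(t-\varepsilon,t+\varepsilon)$ with $0\le\psi\le1$ and $\psi=1$ on $[t-\rho',t+\rho']$. For real $f\in C_0(t-a,t+a)$,
\[
f(H')(1-\psi(H))^2f(H')\le\rho'^{-2}f(H')(H-t)^2f(H')\le(\rho/\rho')^2f(H')^2.
\]
Modulo $J_{(t-\varepsilon,t+\varepsilon)}(H)$ the left side is $f(H')^2$, which must therefore vanish in the quotient.
\end{proof}

Call a class in $K_0(J)$ \emph{atomic} if it belongs to the subgroup generated by the $[1_Z]$ with $Z$ lying in $J$. Part (b) and continuity of $K$-theory give two facts that we use later.
\begin{enumerate}
\item[(K1)] Modulo atomic classes, every class in $K_0(J)$ is that of a local projection on some $\ell^2(Z)$, with $Z$ lying in $J$.
\item[(K2)] If a projection $P\in J$ has atomic class, then $P\oplus1_Y$ is Wannier for some $Y$ lying in $J$.
\end{enumerate}

A \emph{step of width $a$} is a continuous function $\theta$ that equals $1$ on $(-\infty,-a]$, equals $0$ on $[a,\infty)$, and takes values in $(0,1)$ in between.

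\begin{definition}\label{def:index}
For $\varepsilon>0$ and a step $\theta$ of width at most $\varepsilon$, put
\[
\JJ_\varepsilon(H)=\{f\in C_0(\R,\A):f(t)\in J_{(t-\varepsilon,t+\varepsilon)}(H)\text{ for all }t\},
\qquad u_H(t)=e^{2\pi i\,\theta(H-t)}.
\]
Then $u_H$ is a unitary in $1+\JJ_\varepsilon(H)$, and its class does not depend on $\theta$.

If $Z$ lies in $J_{(\lambda-\varepsilon,\lambda+\varepsilon)}(H)$, it also lies in the ideal of a slightly smaller interval, because $1_Z$ is a projection. Hence $u_{\lambda1_Z}\in1+\JJ_\varepsilon(H)$ for narrow steps. The classes of these loops generate the \emph{atomic} subgroup of $K_1(\JJ_\varepsilon(H))$. We define
\[
\Ind_\varepsilon(H)=[u_H]\ \in\ K_1(\JJ_\varepsilon(H))\,/\,\text{atomic classes}.
\]
\end{definition}

Both $\Lambda$ and $\Ind_\varepsilon$ are unchanged when $H$ is transported by a local partial isometry with initial projection $p$. Evaluating $[u_H]$ at a single $t$ gives a class of the kind considered in \cite{KLT}.

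\begin{proposition}\label{prop:necessary}
If $\Lambda(H)<\varepsilon$, then $\Ind_\varepsilon(H)=0$.
\end{proposition}

\begin{proof}
Choose a localized $H'=vDv^*$ with $\|H-H'\|<\varepsilon$. We may assume that $D=\bigoplus_i\lambda_i1_{Z_i}$ takes finitely many values. Use a step of width less than $\varepsilon-\|H-H'\|$. By Lemma~\ref{lem:ideals}(c), the segment from $H$ to $H'$ gives a homotopy from $u_H$ to $u_{H'}$ in $1+\JJ_\varepsilon(H)$, and each $Z_i$ lies in $J_{(\lambda_i-\varepsilon,\lambda_i+\varepsilon)}(H)$. So $[u_H]=\sum_i[u_{\lambda_i1_{Z_i}}]$ is atomic.
\end{proof}

\section{Existence of localized eigenbases}

We first prove the converse up to a constant. The sharp statement will follow by applying this to a suitably rearranged Hamiltonian.

\begin{proposition}\label{prop:rough}
If $\Ind_\varepsilon(H)=0$, then $\Lambda(H)\le12\varepsilon$.
\end{proposition}

Several lemmas are needed. The first is an operator form of the Householder reflection.

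\begin{lemma}\label{lem:reflect}
Let $s_0,s_1:\ell^2(Z)\to\mathcal K$ be local isometries with $1+s_1^*s_0$ invertible. There is a unitary $w$ with $ws_0=-s_1$, such that $w-1$ belongs to the hereditary subalgebra generated by $s_0s_0^*$ and $s_1s_1^*$.
\end{lemma}

\begin{proof}
Put $y=s_0+s_1$ and $m=y^*s_0=1+s_1^*s_0$. Since $y^*y=m+m^*$, the operator $w=1-ym^{-1}y^*$ is unitary, and $ws_0=s_0-y$.
\end{proof}

We use \cite[Thm.~1.4]{MSS} in the following form. If $v_i\in\C^d$ are finitely many independent, finitely supported random vectors with $\sum_i\mathbb E\,v_iv_i^*\le1$ and $\mathbb E\|v_i\|^2\le\kappa$, then $\|\sum_iv_iv_i^*\|\le(1+\sqrt\kappa)^2$ with positive probability. (It is stated there with $\sum_i\mathbb E\,v_iv_i^*=1$, to which one reduces by adding short deterministic vectors.) Selector statements like the next one are due to Bownik and Londner \cite{BL,Bownik}. From now on $N=10^6$ and $[N]=\{1,\dots,N\}$.

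\begin{lemma}\label{lem:select}
Let $T$ be a self-adjoint contraction on $\ell^2(Y\times[N])$. One can select one point from each $\{y\}\times[N]$ so that the compression of $T$ to the selected points is within $\frac14$ of its diagonal part.
\end{lemma}

\begin{proof}
By compactness of $[N]^Y$, we may assume $Y$ finite. Let $n=10^3$. Consider a self-adjoint contraction $T_0$ with zero diagonal, whose index set is divided into groups of size $n$. Then $1+T_0$ is the Gram matrix of unit vectors $u$ with $\sum uu^*\le2$. Pick one $u$ uniformly from each group, and apply the quoted theorem to the vectors $\sqrt{n/2}\,u$. This gives a selection on which
\[
T_0\le(1+\sqrt{2/n})^2-1<\tfrac18.
\]
Take $T_0=\frac12(T-\operatorname{diag}T)$ and divide each $\{y\}\times[N]$ into $n$ groups. The selection leaves $n$ points over each $y$. Select once more among these, using $-T_0$.
\end{proof}

To apply this, we need many orbitals near a given one. Call an orbital set \emph{$L$-crowded} if there is $S$ such that each of its points has at least $L$ of its points within distance $S$.

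\begin{lemma}\label{lem:crowd}
Let $Z$ be an orbital set.
\begin{enumerate}
\item[(a)] For all $L,R$ we can write $Z=Z_0\sqcup Z_1$, where $Z_1$ is $L$-crowded and $Z_0$ is a union of uniformly bounded clusters at mutual distances greater than $R$.
\item[(b)] For all $r,n$ there is $L$ such that, in any $L$-crowded $Z'\subset Z$, every point has an $r$-separated set of $n$ points of $Z'$ within a uniformly bounded distance $S$.
\item[(c)] Let $Z$ lie in the ideal generated by $b\ge0$. There is $L$ such that every $L$-crowded $Z'\subset Z$ is a finite disjoint union of sets $Y$, each admitting a local isometry $\tau:\ell^2(Y\times[N])\to\HH$ with $\tau\tau^*\in\overline{b\A b}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), join points at distance at most $R$, and let $Z_0$ be the union of the components with fewer than $L$ points. For (b), let $L$ be $n$ times the largest size of an $r$-ball in $Z$, and choose points greedily. For (c), take $r$ from Lemma~\ref{lem:witness} and apply (b) with $n=N$. Split $Z'$ into $(2S+r)$-separated sets $Y$. The $N$-point sets attached to the points of $Y$ together form an $r$-separated set, to which Lemma~\ref{lem:witness}(b) applies.
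\end{proof}

The next two lemmas remove auxiliary orbitals. In both, small isolated clusters can always be removed, while crowded ones can be removed where the system has states of its own.

\begin{lemma}\label{lem:wannier}
Suppose $P\oplus1_Z$ is Wannier.
\begin{enumerate}
\item[(a)] For every $L$ there is an $L$-crowded $Z'\subset Z$ such that $P\oplus1_{Z'}$ is Wannier.
\item[(b)] If $Z$ lies in the ideal generated by $P$, then $P$ is Wannier.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\ran(P\oplus1_Z)$ with some $\ell^2(\Omega)$ by a local unitary. For $Y\subset Z$, let $s_0:\ell^2(Y)\to\ell^2(\Omega)$ be the inclusion. To remove $Y$, we must show that $1_\Omega-s_0s_0^*$ is Wannier.

(a) Approximate the inclusion of $\ell^2(Z)$ within $\frac1{10}$ by an operator of propagation at most $R/2$. Take $Y=Z_0$ from Lemma~\ref{lem:crowd}(a). The approximant maps different clusters into disjoint, uniformly bounded subsets of $\Omega$. So does the polar part $s_1$ of its restriction to $\ell^2(Y)$. Thus $1_\Omega-s_1s_1^*$ is block diagonal with uniformly bounded blocks, hence Wannier. Since $\|s_1-s_0\|<1$, Lemma~\ref{lem:reflect} shows that it is equivalent to $1_\Omega-s_0s_0^*$.

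(b) By (a) and Lemma~\ref{lem:crowd}(c), it suffices to remove, one after another, finitely many sets $Y$ that admit a local isometry $\tau_1:\ell^2(Y\times[N])\to\ran P\subset\ell^2(\Omega)$.

A banded operator close to $\tau_1$ is injective. If its propagation is $R$, every finite subset of $Y\times[N]$ has at least as many points of $\Omega$ within distance $R$. Hall's marriage theorem gives an injection $Y\times[N]\to\Omega$ of bounded displacement, and so a second local isometry $\tau_2$. Apply Lemma~\ref{lem:select} to
\[
\begin{pmatrix}0&\tau_1^*\tau_2\\ \tau_2^*\tau_1&0\end{pmatrix}\quad\text{on }\ell^2\bigl((Y\sqcup Y)\times[N]\bigr).
\]
We obtain restrictions $s_1,s_2:\ell^2(Y)\to\ell^2(\Omega)$ of $\tau_1,\tau_2$ with $\|s_2^*s_1\|\le\frac14$. Also $s_1^*s_0=0$. Two applications of Lemma~\ref{lem:reflect} carry $s_0$ to $s_2$, and $1_\Omega-s_2s_2^*$ is a coordinate projection.
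\end{proof}

Let $a=\theta(H-t)$ for a step $\theta$, and let $b=a-a^2$. Write $B_Z$ for the hereditary subalgebra of local operators on $\HH\oplus\ell^2(Z)$ generated by $b\oplus1_Z$. A \emph{$Z$-cut} of $a$ is a projection $Q$ with $Q-(a\oplus0)\in B_Z$. It is a local substitute for the Fermi projection at $t$.

Since $a\oplus0$ multiplies $B_Z$ into itself, conjugation by a unitary $w\in1+B_Z$ preserves $Z$-cuts. We say that $Q$ \emph{reduces} to the $Z'$-cut $Q'$, where $Z'\subset Z$, if $w^*Qw=Q'\oplus1_{Z_+}$ for such a $w$ and some $Z_+\subset Z\setminus Z'$.

\begin{lemma}\label{lem:cuts}
\begin{enumerate}
\item[(a)] If $J$ is an ideal containing $b$ and $[e^{2\pi ia}]=0$ in $K_1(J)$, then $a$ has a $Z$-cut with $Z$ lying in $J$.
\item[(b)] For every $L$, a $Z$-cut reduces to a $Z'$-cut with $Z'$ $L$-crowded.
\item[(c)] If $Z$ lies in the ideal generated by $b$, a $Z$-cut reduces to an $\emptyset$-cut.
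\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:ideals}(b), the class already vanishes in the ideal generated by $b$ and some $1_Y\in J$. Hence it vanishes in $K_1(B_Y)$, since the inclusion of a full hereditary subalgebra is an isomorphism on $K$-theory \cite{Exel}.

Let $C$ be the unital $C^*$-algebra generated by $B_Y$ and $a'=a\oplus0$. The quotient $C/B_Y$ is $\C$ or $\C^2$. In it, $a'$ is a projection whose image under the exponential map vanishes, so its class lifts to $K_0(C)$. Over the quotient, projections with equal classes are unitarily equivalent, and all unitaries lift. So there is a projection $Q_1\in M_n(C)$ congruent to $a'\oplus1_k\oplus0$ modulo $M_n(B_Y)$.

Compress $Q_1$ by $1\oplus e\oplus\dots\oplus e$, with $e$ far out in the approximate unit of $J$. The result is nearly a projection, and it is congruent to $a\oplus0$ modulo $B_Z$, where $1_Z=1_Y\oplus e\oplus\dots\oplus e$. Functional calculus turns it into a $Z$-cut.

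\smallskip
For (b) and (c), we first show that a subset $Y\subset Z$ can be removed whenever $eQe$, with $e=1_Y$, is within $\frac14$ of a real diagonal operator $\lambda$. Let $\sigma$ be the function on $Y$ equal to $1$ where $\lambda\ge\frac12$ and to $-1$ elsewhere. Put
\[
F=2Q-1,\qquad x=\tfrac12(e+F\sigma):\ell^2(Y)\to\HH\oplus\ell^2(Z).
\]
Then $Fx=x\sigma$, and $ex$ is within $\frac14$ of $\frac12(1+|2\lambda-1|)$. Therefore $h=x^*x=\operatorname{Re}(ex)\ge\frac14$, and $h\sigma=x^*Fx=\sigma h$. The isometry $s=xh^{-1/2}$ satisfies $Fs=s\sigma$ and $ss^*\in B_Z$. Moreover $es$ is similar to $h^{-1/4}(ex)h^{-1/4}$, which has positive real part, so $1+es$ is invertible. Lemma~\ref{lem:reflect} gives $w\in1+B_Z$ with $we=-s$. Then $w^*Fwe=\sigma$, so $w^*Qw=Q'\oplus1_{\{\sigma=1\}}$ for a $(Z\setminus Y)$-cut $Q'$.

(b) Approximate $Q$ within $\frac14$ by a self-adjoint operator of propagation at most $R$, and take $Y=Z_0$ from Lemma~\ref{lem:crowd}(a). The compression of the approximant to $\ell^2(Y)$ is block diagonal over the clusters. A block unitary, which belongs to $1+B_Z$, diagonalizes it. So $Y$ can be removed.

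(c) By (b) and Lemma~\ref{lem:crowd}(c), it suffices to remove finitely many sets $Y$ that admit a local isometry $\tau:\ell^2(Y\times[N])\to\HH$ with $\tau\tau^*\in B_\emptyset$. Lemma~\ref{lem:select}, applied to $\tau^*Q\tau$, gives a restriction $s$ of $\tau$ with $s^*Qs$ within $\frac14$ of a diagonal operator. The range of $s$ is orthogonal to $\ell^2(Y)$, so there is $w\in1+B_Z$ with $we=-s$. Then $ew^*Qwe=s^*Qs$, and $Y$ can be removed from $w^*Qw$.
\end{proof}

We now cut at all energies of a grid. Fix $0<\delta\le3\varepsilon$ and a step $\theta$ of width $\delta/3$. Put $t_j=j\delta$ and
\[
a_j=\theta(H-t_j),\qquad J_j=J_{(t_j-\varepsilon,\,t_j+\varepsilon)}(H),\qquad J_j'=J_{(t_{j-1}-\varepsilon,\,t_j+\varepsilon)}(H).
\]
Here $|j|\le M$, where $t_M>\|H\|+\varepsilon$. Given $Z_j$-cuts $Q_j$ of $a_j$, with $Z_j$ lying in $J_j$, set
\[
\tilde H=H\oplus\bigoplus_jt_j1_{Z_j},\qquad\tilde Q_j=Q_j\oplus\bigoplus_{i<j}1_{Z_i},\qquad P_j=\tilde Q_j-\tilde Q_{j-1}.
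\]
The difference $\tilde Q_j-\theta(\tilde H-t_j)$ belongs to $J_j$, and is supported on the spectral subspace of $\tilde H$ for $(t_j-\delta/3,t_j+\delta/3)$. So the $P_j$ are mutually orthogonal projections, $P_j\in J_j'$, and $\ran P_j$ is contained in the spectral subspace for $(t_{j-1}-\delta/3,t_j+\delta/3)$. For $j$ of a fixed parity these intervals are disjoint. Summing $(\tilde H-t_j)P_j$ over each parity separately gives
\begin{equation}\label{eq:grid}
\Bigl\|\tilde H-\sum_jt_jP_j\Bigr\|\le3\delta.
\end{equation}
A unitary that reduces $Q_j$ commutes with $\tilde Q_i$ for $i\ne j$. So if the cuts are reduced, the old and new projections are related by a Murray--von Neumann equivalence
\begin{equation}\label{eq:reduce}
P_j^{\rm old}\sim P_j^{\rm new}\oplus1_{Z''},\qquad Z''\subset Z_{j-1}\sqcup Z_j.
\end{equation}

\begin{lemma}\label{lem:stable}
If $\Ind_\varepsilon(H)=0$, the cuts can be chosen so that each $P_j\oplus1_{Y_j}$ is Wannier, for some $Y_j$ lying in $J_j'$.
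\end{lemma}

\begin{proof}
Evaluation at $t_j$ sends atomic classes to zero in $K_1(J_j)$. Hence $[e^{2\pi ia_j}]=0$ there, and cuts exist by Lemma~\ref{lem:cuts}(a).

The algebra $\JJ_\varepsilon(H)$ is contained in
\[
\mathcal C=\bigl\{f\in C_0((t_{-M},t_M),\A):f(t_j)\in J_j,\ f([t_{j-1},t_j])\subset J_j'\text{ for all }j\bigr\}.
\]
Evaluation at the grid points gives an exact sequence
\[
\bigoplus_jK_0(J_j)\xrightarrow{\ \partial\ }\bigoplus_jK_0(J_j')\xrightarrow{\ \beta\ }K_1(\mathcal C).
\]
Here $\beta$ sends a projection $E\in J_j'$ to the loop $e^{2\pi isE}$, $0\le s\le1$, run over $[t_{j-1},t_j]$. The map $\partial$ sends $\kappa\in K_0(J_j)$ to $\kappa$ in position $j$ and $-\kappa$ in position $j+1$.

Interpolate linearly between the path $\theta(\tilde H-t)$ and the piecewise linear path through the $\tilde Q_j$. On $[t_{j-1},t_j]$ both paths are congruent to $\tilde Q_j$ modulo $J_j'$, and at $t_j$ they are so modulo $J_j$. Exponentiating gives a homotopy in $1+\mathcal C$, whence
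\[
\beta\bigl(([P_j])_j\bigr)=[u_{\tilde H}]=[u_H]+\sum_j[u_{t_j1_{Z_j}}].
\]
By hypothesis the right side is a combination of atomic loops, and each of these is the image under $\beta$ of an atomic class. So $([P_j])_j\equiv-\partial((\kappa_j)_j)$ modulo atomic classes, for some $\kappa_j\in K_0(J_j)$.

By (K1), $\kappa_j\equiv[E_j]$ for a projection $E_j$ on further orbitals lying in $J_j$. Replace $Q_j$ by $Q_j\oplus E_j$. This adds $E_j$ to $P_j$ and $1-E_j$ to $P_{j+1}$. Now all $[P_j]$ are atomic, and (K2) applies.
\end{proof}

The orbitals $Y_j$ need not lie in the ideal of $P_j$, so Lemma~\ref{lem:wannier}(b) does not yet remove them. We will supply the missing states by borrowing them from other energies. They are found in pairs, so that one member of each pair can stay behind.

\begin{lemma}\label{lem:borrow}
Let $b_1,\dots,b_m\in\A$ be positive, and let $\eta>0$. For $j=1,\dots,n$, let $U_j$ lie in the ideal generated by the $b_k$ with $k$ in a given set $K_j$. There is $L$ such that, for all $L$-crowded $U_j'\subset U_j$, we can find
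\begin{itemize}
\item subsets $\Gamma_j\subset U_j'$, with $U_j'$ within bounded distance of $\Gamma_j$;
\item labels $k(z)\in K_j$ for $z\in\Gamma_j$;
\item a local isometry $s:\ell^2(\Gamma\times\{0,1\})\to\HH$, where $\Gamma=\bigsqcup_j\Gamma_j$, and an operator $s_0$ with the same range, such that $\|s-s_0\|\le\eta$ and $s_0\delta_{z,0},\,s_0\delta_{z,1}\in\ran b_{k(z)}$.
\end{itemize}
If the $b_k$ are mutually orthogonal projections, we can take $s_0=s$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:witness}(a) to each $U_j$, and take $r$ from Lemma~\ref{lem:witness}(b) for $\bigsqcup_jU_j$. By Lemma~\ref{lem:crowd}(b) and the pigeonhole principle, for large $L$ each $z\in U_j'$ has $2n$ \emph{candidates}: $2r$-separated points of $U_j'$, within distance $S$ of $z$, carrying a common label. Let $\Gamma_j$ be a maximal $(4S+2r)$-separated subset of $U_j'$, and give each of its points the label of its candidates.

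For $j=1,\dots,n$ in turn, choose two candidates of each $z\in\Gamma_j$ at distance greater than $r$ from all points chosen before. This is possible, since at most $2(n-1)$ earlier points are relevant to $z$ and each excludes at most one candidate. The chosen points are $r$-separated, so Lemma~\ref{lem:witness}(b) provides $s_0$ and $s$. For orthogonal projections, $s_0^*s_0$ does not mix labels, so $s\delta_{z,\alpha}\in\ran b_{k(z)}$ too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
Take $\delta=3\varepsilon$ and the cuts of Lemma~\ref{lem:stable}. Now $J_j$ is generated by $a_j-a_j^2$, so Lemma~\ref{lem:cuts}(c) reduces them to $\emptyset$-cuts. Then $\tilde H=H$ and $\sum_jP_j=p$. By \eqref{eq:reduce}, each $P_j\oplus1_{Y_j}$ is still Wannier for some $Y_j$ lying in $J_j'$.

If $f\in C_0(t_{j-1}-\varepsilon,t_j+\varepsilon)$, then $f(H)=f(H)(P_{j-1}+P_j+P_{j+1})$. So Lemma~\ref{lem:borrow} applies with $b_k=P_k$, $U_j=Y_j$ and $K_j=\{j-1,j,j+1\}$. For the resulting $L$, Lemma~\ref{lem:wannier}(a) gives $L$-crowded sets $Y_j'\subset Y_j$ with $P_j\oplus1_{Y_j'}$ Wannier. Take $\Gamma_j$, the labels and $s$ for these sets.

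For every $j$ and $z\in\Gamma_j$, move the vector $s\delta_{z,1}$ from $\ran P_{k(z)}$ to $\ran P_j$. This gives a new orthogonal decomposition $p=\sum_jP_j'$ with
\[
\Bigl\|\sum_jt_jP_j-\sum_jt_jP_j'\Bigr\|\le\delta.
\]
With $G_j=\{z\in\Gamma:k(z)=j\}$, the projection
\[
P_j'\oplus1_{G_j}\oplus1_{Y_j'}\sim P_j\oplus1_{\Gamma_j}\oplus1_{Y_j'}
\]
is Wannier. The set $G_j$ lies in the ideal of $P_j'$, because the vectors $s\delta_{z,0}$, $z\in G_j$, have stayed in its range. So does $Y_j'$, because it is within bounded distance of $\Gamma_j$. By Lemma~\ref{lem:wannier}(b), each $P_j'$ is Wannier. Hence $\sum_jt_jP_j'$ is localized, and by \eqref{eq:grid} it is within $4\delta=12\varepsilon$ of $H$.
\end{proof}

To obtain the sharp constant, we spend a perturbation of size about $\varepsilon$ on moving a sparse family of states in energy. This makes the index vanish at a much finer resolution.

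\begin{theorem}\label{thm:main}
For every local Hamiltonian $H$,
\[
\Lambda(H)=\inf\{\varepsilon>0:\Ind_\varepsilon(H)=0\},
\]
where the infimum of the empty set is $\infty$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:necessary}, it remains to show that $\Ind_\varepsilon(H)=0$ implies $\Lambda(H)\le\varepsilon$. Fix a small $\delta>0$, and take $Z_j,Q_j,Y_j$ from Lemma~\ref{lem:stable}.

The sets $U_j=Z_j\sqcup(Y_j\sqcup Z_{j-1}\sqcup Z_j)$ lie in $J_j'$. Let $b_k=f(H-t_k)$, where $f\ge0$ is continuous and positive exactly on $(-\delta,\delta)$. Then $J_j'$ is contained in the ideal generated by the $b_k$ with $|t_k-t_j|\le\varepsilon+2\delta$. Let $L$ be given by Lemma~\ref{lem:borrow} for these data, with $\eta$ small in terms of $\delta$ and $\|H\|$.

By Lemma~\ref{lem:cuts}(b), reduce each $Q_j$ to a $Z_j'$-cut with $Z_j'$ $L$-crowded. By \eqref{eq:reduce} and Lemma~\ref{lem:wannier}(a), the new $P_j$ become Wannier on adding $L$-crowded sets $Y_j'\subset Y_j\sqcup Z_{j-1}\sqcup Z_j$. Put $U_j'=Z_j'\sqcup Y_j'$ and $D=\bigoplus_jt_j1_{U_j'}$. Then \eqref{eq:grid} gives
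\begin{equation}\label{eq:stable}
\Lambda(H\oplus D)\le3\delta.
\end{equation}

Take $\Gamma$, $s$ and $s_0$ from Lemma~\ref{lem:borrow} for the sets $U_j'$. Define two functions on $\Gamma$ by
\[
\mu(z)=t_{k(z)},\qquad\nu(z)=t_j\quad(z\in\Gamma_j),
\]
so that $|\mu-\nu|\le\varepsilon+2\delta$. Summing over even and odd labels separately shows that $\|Hs_0-s_0(\mu\oplus\mu)\|\le2\delta\|s_0\|$. For small $\eta$, it follows that $\|Hs-s(\mu\oplus\mu)\|\le3\delta$. Let $H_0$ be the compression of $H$ to $p-ss^*$. Identifying $\ran s$ with $\ell^2(\Gamma)\oplus\ell^2(\Gamma)$, define two Hamiltonians on $p$,
\[
H'=H_0\oplus\mu\oplus\mu,\qquad H_1=H_0\oplus\mu\oplus\nu.
\]
Then $\|H-H'\|\le6\delta$ and $\|H-H_1\|\le\varepsilon+8\delta$.

Up to the order of the summands, $H_1\oplus\mu\oplus D$ equals $H'\oplus D\oplus\nu$. By \eqref{eq:stable} it is within $9\delta$ of the localized Hamiltonians, so Proposition~\ref{prop:necessary} gives
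\[
\Ind_{10\delta}(H_1\oplus\mu\oplus D)=0.
\]
The added summands do not enlarge any of the ideals $J_I(H_1)$. Indeed, $\mu$ is already a summand of $H_1$, and $U_j'$ is within bounded distance of $\Gamma_j$, on which $\nu=t_j$. So $H_1$ and $H_1\oplus\mu\oplus D$ have the same algebra $\JJ_{10\delta}$ and the same atomic subgroup, and their loops differ by the atomic class $[u_{\mu\oplus D}]$. Hence $\Ind_{10\delta}(H_1)=0$.

Proposition~\ref{prop:rough} now gives $\Lambda(H_1)\le120\delta$. Thus $\Lambda(H)\le\varepsilon+128\delta$, and we let $\delta\to0$.
\end{proof}

\section{Band examples and further discussion}\label{sec:examples}

Let $J_p$ be the ideal generated by $p$. Call $H$ \emph{homogeneous} if $J_I(H)=J_p$ for every open interval $I$ meeting the spectrum $\sigma(H)$. A lattice model that is periodic under a cocompact group of isometries, possibly acting by magnetic translations, is homogeneous. This follows from Lemma~\ref{lem:witness}(b), applied along an orbit, and Lemma~\ref{lem:ideals}. Call a spectral gap \emph{topological} if its Fermi projection has non-atomic class in $K_0(J_p)$.

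\begin{corollary}\label{cor:homogeneous}
A local projection $p$ is Wannier if and only if $[p]\in K_0(J_p)$ is atomic. In that case, for every homogeneous $H$ on $p$,
\[
\Lambda(H)=\tfrac12\,(\text{width of the widest topological gap of }H),
\]
and $\Lambda(H)=0$ if there is no such gap.
\end{corollary}

\begin{proof}
For homogeneous $H$ we have $\JJ_\varepsilon(H)=C_0(O,J_p)$, where $O$ is the open $\varepsilon$-neighbourhood of $\sigma(H)$. By Bott periodicity, its $K_1$-group has one summand $K_0(J_p)$ for each component of $O$. The components of $[u_H]$ are the classes of the corresponding spectral projections. So $\Ind_\varepsilon(H)=0$ exactly when $[p]$ is atomic and no gap of width at least $2\varepsilon$ is topological. Apply Theorem~\ref{thm:main}, first to $H=0$ and then in general.
\end{proof}

On the Euclidean plane, atomic classes vanish in $K_0(C^*(\R^2))$ by \cite[Prop.~2.5]{LT}, while Landau and Chern bands do not. So a disordered Landau band has $\Lambda=\infty$, and a two-band Chern insulator with gap $(-g,g)$ has $\Lambda=g$. On the other hand, a periodic lattice model with connected spectrum has $\Lambda=0$, whatever the topology of its Fermi surfaces. This covers Weyl semimetals without a gap, and the adjacency operators of $\Z^d$ and of regular trees. By Remark~\ref{rem:decay}, arbitrarily small local perturbations give each of them a uniformly exponentially localized eigenbasis.

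\medskip

The next example shows that the energies must be treated together. Let $H_C$ be a periodic two-band Chern insulator on $\Z^2$ with spectrum $[-b,-g]\cup[g,b]$, where $b>3g$. Put
\[
H=H_C+c\,1_{\{x_1\ge0\}},\qquad2g<c<b-g.
\]
The two bulk spectra cover each other's gaps, so $\sigma(H)=[-b,b+c]$. The only band projection is the identity, which is Wannier.

Every single-energy class $[u_H(t)]\in K_1(J_I(H))$, with $I=(t-\varepsilon,t+\varepsilon)$, vanishes as well. If $I$ meets the bulk spectrum of one half-plane, then that half-plane lies in $J_I(H)$, by Lemma~\ref{lem:witness}(b). If $I$ meets both bulk spectra, then $\theta(H-t)$ itself belongs to $J_I(H)$. If it meets only one, then $\theta(H-t)$ is congruent modulo $J_I(H)$ to a periodic Fermi projection of the other bulk. In both cases, a straight line from $\theta(H-t)$ to a projection exponentiates to a null-homotopy.

Nevertheless $\Lambda(H)\ge g$. To see this, translate ever deeper into the left half-plane and take entrywise limits along an ultrafilter. This is a $*$-homomorphism on the local operators on $\ell^2(\Z^2)\otimes\C^n$, for any $n$, and it preserves diagonal operators. It sends $H$ to $H_C$ and localized Hamiltonians to localized Hamiltonians, so $\Lambda(H)\ge\Lambda(H_C)=g$. By Theorem~\ref{thm:main}, $\Ind_\varepsilon(H)\ne0$ for all $\varepsilon<g$.

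\paragraph{Discussion.}
Theorem~\ref{thm:main} shows that any failure of uniform localization which survives all small local perturbations has a coarse geometric cause, and it gives the exact strength of perturbation that this failure can withstand.

The class of perturbations matters. Ours are local operators whose range may grow as the optimal norm is approached, and they are in general not scalar potentials. The theorem therefore does not determine the spectral type of a fixed random ensemble. For instance, the regular tree has $\Lambda=0$, yet weak independent random potentials leave it with absolutely continuous spectrum \cite{Klein}. Nor does the theorem treat non-uniform localization, where decay constants vary from one eigenfunction to the next. In particular, it leaves open whether a Landau band with a generic independent random potential contains only one delocalized energy.

\end{document}
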